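# The Support Conjecture of Geiß–Leclerc–Schröer in Dynkin type, in symmetric type, and for large symmetrizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer constructed semicanonical bases for symmetrizable Kac–Moody algebras, conditionally on their Support Conjecture. Fei recently refuted the conjecture for one affine Cartan matrix with its minimal symmetrizer. We decide the conjecture for all finite and affine types with minimal symmetrizer. In particular, it fails in types B₃, C₃, F₄ and G₂. We prove it for every symmetric Cartan matrix with every symmetrizer. For an arbitrary symmetrizable matrix we prove it in each fixed degree once the symmetrizer is large, and we show that the required size cannot in general be bounded independently of the degree.

## 1. Introduction

### 1.1. The conjecture

Let $C=(c_{ij})$ be a connected symmetrizable generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$. For $c_{ij}<0$ put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$. The generalized preprojective algebra $\Pi=\Pi(C,D)$ over $\mathbb C$ has loops $\varepsilon_i$, arrows $\alpha_{ij}^{(g)}:j\to i$ for $1\le g\le g_{ij}$, and relations

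$$\varepsilon_i^{c_i}=0,\qquad \varepsilon_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\varepsilon_j^{f_{ij}},\qquad \sum_{j,g}\ \sum_{a=0}^{f_{ji}-1}\operatorname{sgn}(i,j)\,\varepsilon_i^a\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\varepsilon_i^{f_{ji}-1-a}=0 .$$

Here $\operatorname{sgn}(i,j)=-\operatorname{sgn}(j,i)=\pm1$. The last relations are the *mesh relations*.

Put $H_i=\mathbb C[\varepsilon_i]/(\varepsilon_i^{c_i})$, and let $E_i$ be $H_i$ regarded as a $\Pi$-module. Let $\operatorname{rep}(\Pi,\mathbf r)$ be the variety of $\Pi$-module structures on $\bigoplus H_i^{r_i}$.

Let $F$ be the free algebra on letters $\theta_i$. Let $\mathcal J$ be the ideal generated by the Serre elements $(\operatorname{ad}\theta_i)^{1-c_{ij}}\theta_j$ for $i\ne j$, so that $F/\mathcal J=U(\mathfrak n)$. A module $M$ defines a functional on $F$:

$$\delta_M(\theta_{i_1}\cdots\theta_{i_m})=\chi\{0=M^0\subset\dots\subset M^m=M\ :\ M^a/M^{a-1}\cong E_{i_a}\}.$$

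The module is *$E$-filtered* if it has such a flag for some word.

By [GLS4, Theorems 1.1–1.3], the $E$-filtered locus in $\operatorname{rep}(\Pi,\mathbf r)$ has dimension at most

$$h(\mathbf r)=\sum_{i<j}c_i|c_{ij}|r_ir_j .$$

It has exactly $\dim U(\mathfrak n)_{\mathbf r}$ components $Z$ of this dimension, called *maximal*. The generic values $\rho_Z$ of $M\mapsto\delta_M$ on these components are linearly independent.

**Support Conjecture** [GLS4, Conjecture 1.4]. For $x\in\mathcal J$ of degree $\mathbf r$, the support of $M\mapsto\delta_M(x)$ has dimension less than $h(\mathbf r)$. Equivalently, $\rho_Z(\mathcal J)=0$ for every maximal component $Z$.

If this holds in degree $\mathbf r$, the $\rho_Z$ form a basis of $U(\mathfrak n)_{\mathbf r}^*$. The dual basis is the *semicanonical basis*.

### 1.2. Previous results

For symmetric $C$ and $D=\mathrm{Id}$, the conjecture follows from Lusztig's work [Lu]. The general problem is discussed in [GLS4] and in Geiß's ICM survey [G].

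Fei [F, Theorem C] found a counterexample in the affine type $D_3^{(2)}$ with minimal symmetrizer $(1,2,1)$. He also constructed a *monodromy basis* of $U(\mathfrak n)$ by replacing Euler characteristics with monodromy traces over $\mathbb C((t))$. For symmetric $C$ it is Lusztig's basis.

Fei also showed that the Serre quotient of the convolution algebra is always $U(\mathfrak n)$. Shi [S] determined when the convolution algebra itself is the enveloping algebra of a Kac–Moody positive part. Neither of these two results determines the functionals $\rho_Z$.

### 1.3. New results

Types are named as in [K], with $c_i$ proportional to the squared length of the $i$-th simple root.

**Theorem A.** Let $C$ be of finite or affine type, and let $D$ be minimal. The Support Conjecture holds if and only if $C$ is symmetric or of type $B_2$.

**Theorem B.** If $C$ is symmetric, the Support Conjecture holds for every $D$. The semicanonical basis is independent of $D$ and equals Lusztig's.

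**Theorem C.** For every $(C,D)$ and every $\mathbf r$ there is $k_0$ such that the conjecture holds for $(C,kD)$ in degree $\mathbf r$ whenever $k\ge k_0$. For these $k$, the semicanonical basis of $U(\mathfrak n)_{\mathbf r}$ equals Fei's monodromy basis.

**Theorem D.** In type $D_{n+1}^{(2)}$, $n\ge2$, the conjecture fails for every symmetrizer. Hence $k_0$ in Theorem C cannot in general be chosen independently of $\mathbf r$.

The case of Theorem D with $n=2$ and $D$ minimal is Fei's theorem. The case $B_2$ of Theorem A is elementary, and we claim no novelty for it. Only Theorem C uses results of [F]. We do not obtain a classification of all pairs $(C,D)$. For example, $B_3$ with a non-minimal symmetrizer remains undecided.

Dong, Lin, Lu and Ruan [DLLR] study GLS algebras through cyclic covers, and find the exceptions to a different GLS conjecture over parameters fixed by the deck transformation. A similar effect occurs for flags, with the cover $\varepsilon^f=t$. A free Galois orbit of flags contributes nothing to a monodromy trace. It can, however, collapse at the branch point $t=0$ to a single flag, which the Euler characteristic counts. Section 2 shows when this effect is absent, and Sections 4–6 produce it on maximal components.

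### 1.4. Conventions

We write $\chi$ for the Euler characteristic with compact support. It is additive, can be computed fibrewise, and is unchanged on passing to the fixed points of a torus.

Free submodules of $H_i$-modules are direct summands. A *line* is a free submodule of rank one, and its generators are called *unimodular*. The divided power $\theta_i^{(m)}=\theta_i^m/m!$ corresponds to a step $E_i^m$ in a flag.

## 2. Proofs of Theorems B and C

Let $\Bbbk$ be algebraically closed of characteristic zero. Put $O=\Bbbk[[t]]$, $K=\Bbbk((t))$ and $O_k=O/t^k$. For a $K$-variety $Y$, let $\chi_\sigma(Y)$ be the alternating trace of a topological generator of $\operatorname{Gal}(\bar K/K)$ on $H_c^*(Y_{\bar K},\mathbb Q_\ell)$. This invariant is additive. We use two standard facts.

**Trace formula** [NS]. Let $X$ be smooth and quasi-projective over $O$, with $X_K$ projective and $X(O)=X(K)$. Then $\chi_\sigma(X_K)=\chi(X_0)$, where $X_0$ is the special fibre.

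**Change of variables** ([DL1, Lemma 3.4]; over $O$, [Lo, Lemma 9.2]). For $X$ smooth over $O$, a *cylinder* in $X(O)$ is the preimage of a constructible subset of some $X(O_m)$. Its Euler characteristic is defined as that of this subset. Let $\pi$ be a morphism between smooth $O$-schemes of the same relative dimension. Suppose $\pi$ is injective on a cylinder $T$, and its Jacobian has constant finite order on $T$. Then $\pi(T)$ is a cylinder, and on sufficiently high truncations the fibres of $T\to\pi(T)$ are affine spaces. In particular, $\chi(T)=\chi(\pi(T))$.

The next lemma follows the method of Denef and Loeser [DL2].

**Lemma 2.1.** Let $X$ be connected and as in the trace formula. Let $Y\subset X$ be a closed subscheme with ideal $\mathcal I\neq0$. Let $\pi:X'\to X$ be a projective birational morphism such that:

- $X'$ is regular;
- $\pi$ is an isomorphism over $X_K\setminus Y_K$;
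- $t\,\mathcal I\mathcal O_{X'}$ defines a divisor with simple normal crossing support.

Let $N$ be the largest multiplicity in $\mathcal I\mathcal O_{X'}$ of a component of $X'_0$. Then

$$\chi(Y(O_k))=\chi_\sigma(Y_K)\qquad\text{for all }k>N .$$

Such a $\pi$ exists by Hironaka's theorem. If $\mathcal I=0$, the equality holds for all $k\geq1$ by the trace formula.

*Proof.* Let $\Delta_a$ be the components of the divisor that dominate $\operatorname{Spec}O$, and let $\Delta$ be their union. Let $X''\subset X'$ be the locus smooth over $O$. Every section of $X'$ lies in $X''$, because $X'$ is regular. At a point of $X''_0$, the function $t$ and the equations of the $\Delta_a$ through that point form part of a regular system of parameters.

Let $T\subset X(O)$ be the cylinder on which $\mathcal I$ has order less than $k$. Each section in $T$ lifts uniquely to $X''$. Partition the lifts by the component of $X''_0$ that they meet and by their contact orders $n_a$ with the $\Delta_a$. This gives finitely many cylinders. The Jacobian of $\pi$ has constant order on each, because its divisor is supported on $\Delta\cup X''_0$. So $\chi(T)$ is the sum of their Euler characteristics.

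Suppose some $n_a>0$. Then a high truncation of the corresponding cylinder maps to $X''_0$ with nonempty fibres of the form $(\Bbbk^*)^b\times\mathbb A^c$, where $b\ge1$. Its Euler characteristic is therefore zero.

Every section with all $n_a=0$ has order at most $N<k$ along $\mathcal I$, so all these sections occur. Hence

$$\chi(X_0)-\chi(Y(O_k))=\chi(T)=\chi(X''_0\setminus\Delta).$$

The trace formula applies to $X''$ and to every intersection $X''\cap\Delta_{a_1}\cap\dots\cap\Delta_{a_b}$. By inclusion–exclusion,

$$\chi(X''_0\setminus\Delta)=\chi_\sigma(X'_K\setminus\Delta_K)=\chi_\sigma(X_K)-\chi_\sigma(Y_K).$$

Since $\chi(X_0)=\chi_\sigma(X_K)$, the lemma follows. ∎

### Proof of Theorem B

Take $\Bbbk=\mathbb C$. Here $D=k\cdot\mathrm{Id}$ and $\Pi=\Pi_0\otimes O_k$, where $\Pi_0$ is the classical preprojective algebra. So $\operatorname{rep}(\Pi,\mathbf r)$ is the set of $O_k$-points of the scheme $\operatorname{rep}(\Pi_0,\mathbf r)$.

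Let $Z_0$ be a component of Lusztig's nilpotent variety. It has dimension $h(\mathbf r)/k$, and the functionals $\rho_{Z_0}$ form a basis of $U(\mathfrak n)_{\mathbf r}^*$ [Lu]. Choose a smooth dense open subset $S\subset Z_0$ on which $\delta=\rho_{Z_0}$.

Fix a word $w$ of degree $\mathbf r$. Let $\mathrm{Fl}$ be the product of the complete flag varieties of the spaces $\mathbb C^{r_i}$. Let $Y_w\subset S\times\mathrm{Fl}$ be the closed subscheme of stable flags of type $w$.

If the ideal of $Y_w$ is nonzero, choose a log resolution that is an isomorphism outside $Y_w$. By generic smoothness we can shrink $S$ so that the resolution, and all intersections of components of its divisor, are smooth over $S$. Do this for each of the finitely many words $w$.

Let $M\in S(O_k)$. Since $S$ is smooth, $M$ lifts to $S(O)$. Pull the resolution back along this lift. The result satisfies the hypotheses of Lemma 2.1 with $N=0$. Applying the lemma at levels $k$ and $1$ gives $\delta_M(w)=\delta_{M/tM}(w)$. This equality is also clear when the ideal is zero. Thus

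$$\delta_M=\rho_{Z_0}\qquad\text{for all }M\in S(O_k).$$

Since $\rho_{Z_0}\ne0$, all these modules are $E$-filtered. The variety $S(O_k)$ is irreducible of dimension $h(\mathbf r)$. It is therefore dense in a maximal component $Z$, and $\rho_Z=\rho_{Z_0}$.

Distinct $Z_0$ give distinct functionals, hence distinct $Z$. We have found $\dim U(\mathfrak n)_{\mathbf r}$ maximal components, so we have found all of them. ∎

### Proof of Theorem C

We use the following statement from [F, Theorem B]. Reduction modulo powers of $t$ matches the maximal components of degree $\mathbf r$ for the symmetrizers $kD$ into towers $Z=(Z_k)_{k\ge1}$, with dominant maps $Z_{k+1}\to Z_k$ on their closures. Let $\Bbbk$ be an algebraic closure of $\bigcup_k\mathbb C(Z_k)$. The generic points define a module $\widehat M$, free over $R_i=\Bbbk[[t^{1/c_i}]]$ at vertex $i$, whose reduction modulo $t^k$ is a geometric generic point of $Z_k$. The functionals

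$$\lambda_Z^{\rm mon}(w)=\chi_\sigma\bigl(\text{scheme of flags of type }w\text{ in }\widehat M\otimes_OK\bigr)$$

vanish on $\mathcal J$, and they are dual to the monodromy basis.

Consider the product of Weil restrictions

$$X=\prod_i\operatorname{Res}_{R_i/O}\mathrm{Fl}(\widehat M_i).$$

It is connected, smooth and quasi-projective over $O$. Its generic fibre is projective, since the field extensions are separable. Also $X(O)=X(K)$, since flag varieties are proper.

Let $Y_w\subset X$ be the closed subscheme of stable flags of type $w$. Then $Y_w(O_k)$ is the variety of flags of type $w$ in $\widehat M/t^k\widehat M$. By Lemma 2.1,

$$\rho_{Z_k}(w)=\chi(Y_w(O_k))=\lambda_Z^{\rm mon}(w)\qquad\text{for all large }k.$$

There are only finitely many words and towers in degree $\mathbf r$, so one bound $k_0$ serves for all of them. ∎

## 3. Type B₂

**Proposition 3.1.** The conjecture holds in type $B_2$ for every symmetrizer.

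*Proof.* Let $(c_i,c_j)=(2k,k)$, and write $\varepsilon=\varepsilon_i$, $\alpha:j\to i$ and $\beta:i\to j$. The mesh relations are $\beta\alpha=0$ and $\varepsilon\alpha\beta+\alpha\beta\varepsilon=0$. The indecomposable projective modules have the following bases over $H_j$:

$$P_j:\ e_j,\ \alpha,\ \varepsilon\alpha,\ \beta\varepsilon\alpha;\qquad P_i:\ e_i,\ \varepsilon,\ \beta,\ \beta\varepsilon,\ \alpha\beta,\ \varepsilon\alpha\beta .$$

They are $E$-filtered, with ranks $(r_i,r_j)=(1,2)$ and $(2,2)$ respectively.

The ideal $\mathcal J$ is zero in degree $(1,2)$. In degree $(2,2)$ it is spanned by $\theta_js$ and $s\theta_j$, where $s=(\operatorname{ad}\theta_i)^2\theta_j$. The module $P_i$ has no submodule or quotient isomorphic to $E_j$. So $\delta_{P_i}$ and $\delta_{P_j}$ vanish on $\mathcal J$.

If $\alpha$ or $\beta$ acts as zero on a locally free module $L$, then $\delta_L(\mathcal J)=0$ by [GLS3, Theorem 1.1]. Moreover, $\delta_{M\oplus M'}$ is the product of $\delta_M$ and $\delta_{M'}$ for the coproduct making the letters primitive [GLS4, §2.5]. Since $\mathcal J$ is a coideal, $\delta_{P\oplus L}(\mathcal J)=0$ for every projective $P$. It remains to show that these modules fill dense subsets of all maximal components.

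Put $G_{\mathbf r}=\prod_a\mathrm{GL}_{r_a}(H_a)$, $(\mathbf r,\mathbf r')=\mathbf r^TDC\mathbf r'$ and $q(\mathbf r)=(\mathbf r,\mathbf r)/2$. Then $h(\mathbf r)=\dim G_{\mathbf r}-q(\mathbf r)$. For locally free modules, [GLS1, Theorem 12.6] gives

$$\dim\operatorname{Ext}^1(M,M')=\dim\operatorname{Hom}(M,M')+\dim\operatorname{Hom}(M',M)-(\operatorname{rk}M,\operatorname{rk}M').$$

Fix $P=P_i^a\oplus P_j^b$. Let $L$ range over the linear space of modules of rank $\mathbf r'$ on which one chosen arrow vanishes. This space has dimension $h(\mathbf r')$. With $\mathbf r=\operatorname{rk}P+\mathbf r'$, the modules isomorphic to some $P\oplus L$ form an irreducible set of dimension

$$\dim G_{\mathbf r}-q(\mathbf r')-\dim\operatorname{End}P-\dim\operatorname{Hom}(P,L)-\dim\operatorname{Hom}(L,P)=h(\mathbf r).$$

So this set is dense in a maximal component.

For a given $\mathbf r'$ there are two such linear spaces if both coordinates of $\mathbf r'$ are positive, and one otherwise. By Krull–Schmidt, different choices of $P$ and of the linear space give different components. Their generating function is

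$$\frac{1+xy}{(1-x)(1-y)}\cdot\frac1{(1-x^2y^2)(1-xy^2)}=\frac1{(1-x)(1-y)(1-xy)(1-xy^2)} .$$

This is the Hilbert series of $U(\mathfrak n)$, so every maximal component occurs. ∎

## 4. Tools for the counterexamples

From now on, each edge has $c_{ij}=-1$ or $c_{ji}=-1$. A diagram that is a path is specified by its sequence of numbers $c_i$.

Consider an edge with $c_{ij}=-1$, so that $c_i=fc_j$ for an integer $f$. Write $H=H_i$, $\varepsilon=\varepsilon_i$ and $R=H_j$. Embed $R$ in $H$ by $\varepsilon_j=\varepsilon^f$. Put $V=M_j$, and write $\widetilde U=H\otimes_RU$ for any $R$-module $U$.

The arrows $\alpha:V\to M_i$ and $\beta:M_i\to V$ are equivalent to $H$-linear maps $A:\widetilde V\to M_i$ and $B:M_i\to\widetilde V$, where

$$A(a\otimes u)=a\,\alpha(u),\qquad B(y)=\sum_{b=0}^{f-1}\varepsilon^b\otimes\beta(\varepsilon^{f-1-b}y).$$

The edge contributes $\pm AB$ to the mesh relation at $i$. Its contribution $\pm\beta\alpha$ at $j$ vanishes if $BA=0$. Submodules $U\subset V$ and $P\subset M_i$ are stable under the two arrows exactly when $A(\widetilde U)\subset P$ and $B(P)\subset\widetilde U$.

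We use three kinds of families on an edge.

1. One arrow is zero and the other is arbitrary.
2. The family $\mathcal N_\rho$: the image of $A$ is free of rank $\rho$, and $AB=BA=0$.
3. When $c_j=1$: the $\mathbb C$-linear map $\alpha$ has a fixed rank, and $\alpha\beta=\beta\alpha=0$.

Each family is irreducible of dimension $c_ir_ir_j$. For (2), the map $A$ ranges over one orbit and $B\in\operatorname{Hom}_H(\operatorname{coker}A,\ker A)$ is arbitrary. The dimension is

$$c_i\bigl[\rho(r_i+r_j-\rho)+(r_i-\rho)(r_j-\rho)\bigr]=c_ir_ir_j .$$

Case (3) is the same computation over $\mathbb C$. In all three cases the edge contributes zero to both mesh relations. This proves the following lemma.

**Lemma 4.1.** Choosing one such family on each edge gives an irreducible subset of $\operatorname{rep}(\Pi,\mathbf r)$ of dimension $h(\mathbf r)$. If some $x\in\mathcal J$ has $\delta_M(x)\ne0$ for generic $M$ in this subset, then the Support Conjecture fails.

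For $d\ge1$ put

$$S_d=\sum_{m=0}^{d+1}(-1)^{d-m}\theta_i^{(m)}\theta_j^{(d)}\theta_i^{(d+1-m)}=-\frac{(\operatorname{ad}\theta_i)^{d+1}\theta_j^{(d)}}{(d+1)!}.$$

Since $(\operatorname{ad}\theta_i)^2\theta_j\in\mathcal J$, the Leibniz rule gives $S_d\in\mathcal J$.

Suppose now that $j$ is the only neighbour of $i$, that $r_i=\rho+1$, and that $r_j>\rho$. A generic point of $\mathcal N_\rho$ has the form

$$M_i=H^\rho\oplus He,\qquad \operatorname{im}A=H^\rho=\ker B,\qquad v:=B(e)\in\ker A\ \text{ unimodular}.$$

Consider an element

$$x=\theta_i^{(\rho-d)}\,x'\,S_d\,x''\in\mathcal J,$$

where $x'$ and $x''$ are monomials in divided powers not involving $\theta_i$.

**Lemma 4.2.** The number $\delta_M(x)$ is the Euler characteristic of the set of pairs $(P,\mathcal F)$ with the following properties.

- $P\subset H^\rho$ is free of rank $\rho-d$.
- $\mathcal F$ is a flag of type $x'\theta_j^{(d)}x''$ in $\bigoplus_{a\ne i}M_a$, stable under the arrows not incident with $i$.
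- If $U\subset U'\subset V$ are the terms of $\mathcal F$ at $j$ just before and after the step $\theta_j^{(d)}$, then

$$A(\widetilde U)\subset P,\qquad v\in\widetilde U'\setminus\widetilde U,\qquad H^\rho/(P+A(\widetilde U'))\text{ has no nonzero free summand}.\tag{$*$}$$

*Proof.* A flag for the $m$-th term of $S_d$ consists of two pieces of data. The first is a pair $(P,\mathcal F)$ with the first two properties, such that $A(\widetilde U)\subset P$ and $v\in\widetilde U'$. The second is a free submodule $P'\subset M_i$ of rank $\rho-d+m$ such that

$$P+A(\widetilde U')\subset P',\qquad B(P')\subset\widetilde U .$$

Fix $(P,\mathcal F)$. Let $a\le d$ be the number of free summands in a cyclic decomposition of $L=H^\rho/(P+A(\widetilde U'))$. The variety of free quotients of $L$ of rank $b$ has Euler characteristic $\binom ab$. This follows by taking fixed points of the torus that scales the cyclic summands.

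Scaling $e$ preserves the conditions on $P'$. The fixed points have the form $P''$ or $P''\oplus He$, where $H^\rho/P''$ is a free quotient of $L$. The second form occurs exactly when $v\in\widetilde U$.

With the signs in $S_d$, the first form contributes $\sum_b(-1)^b\binom ab$. This is $1$ if $a=0$ and $0$ otherwise. The second form, when it occurs, contributes the negative of this. Integrating over $(P,\mathcal F)$ proves the lemma. ∎

## 5. Counterexamples in ranks two and three

### 5.1. The path (f, 1) with f ≥ 3

This covers $G_2$ and $A_2^{(2)}$. The vertices are $i,j$, and $R=\mathbb C$, $H=\mathbb C[\varepsilon]/(\varepsilon^f)$. Take $(r_i,r_j)=(f+1,f+3)$, the family $\mathcal N_f$, and

$$x=\theta_i^{(f-2)}\theta_j^{(f-1)}S_2\,\theta_j^{(2)} .$$

By Lemma 4.2, $\delta_M(x)$ is the Euler characteristic of the set of triples $(P,U,U')$ satisfying $(*)$, where $\dim U=f-1$ and $\dim U'=f+1$. We show that this set is generically finite and nonempty.

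**Finiteness.** Put $\ell=Hv$. Let $\mathcal B$ be the variety of pairs $(\ell,A)$, where $\ell\subset\widetilde V$ is a line and $A\in\operatorname{Hom}_H(\widetilde V/\ell,H^f)$. It is irreducible of dimension $f(f+2)+f^2(f+2)$.

For $0\le p<f$, let $\mathcal Y_p$ be the variety of tuples $(U,U',\ell',\ell,A)$ with $U\subset U'$ of the above dimensions, lines $\ell'\subset\widetilde U$ and $\ell\subset\widetilde U'$, and

$$\dim_{\mathbb C}(\ell+\ell')/\ell'=f-p,\qquad A(\ell+\ell')=0 .$$

Choose successively $(U,U')$, $\ell'$, $\ell$ and $A$. This shows that $\mathcal Y_p$ is irreducible of dimension

$$4f+f(f-2)+f(f-p)+f\bigl(f(f+2)-(f-p)\bigr)=\dim\mathcal B .$$

So a general fibre of $\mathcal Y_p\to\mathcal B$ is finite, possibly empty, and lies in any prescribed dense open subset of $\mathcal Y_p$.

At a general point of $\mathcal Y_p$ we have $\ell'=Hv'$ and $\ell=H(v'+\varepsilon^pw)$, where $w\in\widetilde U'$ is unimodular modulo $\widetilde U$. The only conditions on $A$ are $Av'=0$ and $Aw\in\varepsilon^{f-p}H^f$. Hence, at a general point,

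$$\ell\not\subset\widetilde U,\qquad A(\widetilde U)\text{ is free of rank }f-2,\qquad H^f/A(\widetilde U')\cong H/(\varepsilon^{f-p}).$$

At such a point $(*)$ holds exactly when $P=A(\widetilde U)$ and $p\ge1$.

Conversely, suppose $(P,U,U')$ satisfies $(*)$. Then $A$ maps $\widetilde U$ into a free module of smaller rank. By Smith normal form it kills a line $\ell'\subset\widetilde U$, and $\ell'\ne\ell$ because $v\notin\widetilde U$. So the triple comes from some $\mathcal Y_p$.

The set of triples is therefore generically finite. It is nonempty provided some $\mathcal Y_p$ with $p\ge1$ dominates $\mathcal B$.

**Nonemptiness.** Write $v=\sum\varepsilon^av_a$ and $A=\sum\varepsilon^aA_a$, with $v_a\in V$ and $A_a:V\to\mathbb C^f$. Put $L=\langle v_0,\dots,v_{f-2}\rangle$. Consider the open set defined by the following conditions:

- $A_0$ is surjective;
- $A_0v_1,\dots,A_0v_{f-1}$ are linearly independent;
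- $A_1(\ker A_0)+A_0L=\mathbb C^f$.

This set is nonempty. Take a basis $v_0,\dots,v_{f-1},u_1,u_2,u_3$ of $V$, and take $A_0$ with kernel $\langle v_0,u_1,u_2\rangle$. Set $A_1u_1=A_0v_{f-1}$ and $A_1u_2=A_0u_3$. Then choose $A_av_0$ for $a\ge1$ so that $Av=0$.

On this open set there are $y\in\ker A_0$ and $l\in L$ with $A_1y=A_0(v_{f-1}-l)$. We have $y\notin\mathbb Cv_0$, because $A_1v_0=-A_0v_1$ lies in $A_0L$ while $A_0v_{f-1}$ does not. This step uses $f\ge3$.

Write $l=l'+cv_{f-2}$ with $l'\in\langle v_0,\dots,v_{f-3}\rangle$, and put

$$v'=v+\varepsilon^{f-2}y+\varepsilon^{f-1}(l+cy-v_{f-1}).$$

Then $Av'=0$. The coefficients of $v'$ are

$$v_0,\ \dots,\ v_{f-3},\quad v_{f-2}+y,\quad l'+c(v_{f-2}+y).$$

They lie in a subspace $U$ of dimension $f-1$. Choose $U'$ of dimension $f+1$ containing $U$, $y$ and $v_{f-1}$. Then $(U,U',Hv',Hv,A)\in\mathcal Y_{f-2}$.

Thus $\mathcal Y_{f-2}$ dominates $\mathcal B$, and **$\delta_M(x)>0$ for generic $M$**.

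### 5.2. The path (2, 2, 1)

This is type $B_3$, with vertices $i,j,s$. Here $R=H=\mathbb C[\varepsilon]/(\varepsilon^2)$. Take ranks $(2,3,4)$ and the family $\mathcal N_1$ on the edge $ij$.

On the edge $js$ take family (3), with maps $\varphi:M_s\to V$ of rank $2$ and $\psi:V\to M_s$. Generically $Q=\ker\varphi=\operatorname{im}\psi$ is a plane. The subspaces $\operatorname{im}\varphi\subset\ker\psi$ form a generic flag of dimensions $2,4$ in $V\cong\mathbb C^6$. Put

$$x=\theta_s\theta_j\theta_s\,S_1\,\theta_s\theta_j\theta_s .$$

Choose an $H$-basis $e_1,e_2,e_3$ of $V$ such that $v=e_1$ and $A$ is the third coordinate. Here $P=0$. Condition $(*)$ says

$$U=H(pe_1+qe_2),\quad q\ne0,\qquad U'=He_1+H(ye_2+ze_3),\quad z\neq0 .$$

The inclusion $U\subset U'$ requires $q=uy$ and $uz=0$ for some $u\in H$. Hence $u,z\in\mathbb C^*\varepsilon$, so $y$ is a unit and $q\in\mathbb C^*\varepsilon$. The pairs satisfying $(*)$ are therefore exactly

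$$U=H(e_1+b\varepsilon e_2),\qquad U'=He_1+H(e_2+a\varepsilon e_3),\qquad a,b\in\mathbb C^* .$$

The flag $L_1\subset L_2\subset L_3$ in $M_s$ must satisfy

$$\varphi L_1=0,\quad\psi U\subset L_1,\quad\varphi L_2\subset U,\quad\psi U'\subset L_2,\quad\varphi L_3\subset U',\quad Q\subset L_3 .$$

Generically $\psi(\varepsilon e_1),\psi(\varepsilon e_2)$ form a basis of $Q$. This forces $L_1=\mathbb C\psi(\varepsilon e_1)$ and $L_2=Q$. Two conditions remain.

First, $\psi(e_1)+b\,\psi(\varepsilon e_2)\in L_1$. This has a unique solution $b$, which is generically nonzero.

Second, $L_3$ corresponds to a one-dimensional subspace of $\operatorname{im}\varphi\cap U'$. Write vectors as $w=\sum_m(w_m+\varepsilon w_m')e_m$ with complex coordinates. Then $U'$ is defined by $w_3=0$ and $w_3'=aw_2$. A generic plane meets $\{w_3=0\}$ in a one-dimensional subspace, spanned by a vector with $w_2w_3'\ne0$. So exactly one $a$ works, it is nonzero, and $L_3$ is unique.

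Hence **$\delta_M(x)=1$ for generic $M$**.

### 5.3. The paths (2k, k, 1) and (2, 1, 2)

The first path is $C_3$ for $k=1$ and $A_4^{(2)}$ for $k=2$. The second is $C_2^{(1)}$, and for it we set $k=1$. The vertices are $i,j,s$. We have $H=\mathbb C[\varepsilon]/(\varepsilon^{2k})$ and $R=\mathbb C[t]/(t^k)$, with $t=\varepsilon^2$.

Take $(r_i,r_j)=(3,4)$ and the family $\mathcal N_2$ on the edge $ij$. We first solve $(*)$ for $d=1$, with $U$ and $U'$ of ranks $2$ and $3$.

Generically $A$ restricts to an $R$-isomorphism $V\to H^2$, which we use to identify them. Then $v=1\otimes\varepsilon y_1-\varepsilon\otimes y_1$ for some $H$-basis $y_1,y_2$ of $V$. For an $R$-submodule $L\subset V$, we have $v\in\widetilde L$ exactly when $Hy_1\subset L$.

The condition $A(\widetilde U)\subset P$ forces $U=P$, by comparing dimensions. So the first two conditions of $(*)$ say

$$U=P=H(py_1+wy_2),\quad w\neq0,\qquad U'=Hy_1\oplus Rzy_2,\quad z\in H\setminus tH .$$

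The third condition is then automatic.

The inclusion $U\subset U'$ means $Hw\subset Rz$. The $R$-socle of $Rz$ is one-dimensional. Every ideal of $H$ of dimension at least two has a two-dimensional $R$-socle. Hence $w\in\mathbb C^*\varepsilon^{2k-1}$, and the inclusion holds exactly when $z$ has $\varepsilon$-order one. The solutions of $(*)$ are therefore

$$U_c=H(y_1+c\varepsilon^{2k-1}y_2),\qquad U'_a=Hy_1\oplus R(\varepsilon+a)y_2,\qquad c\in\mathbb C^*,\ a\in tR .$$

Let $W\subset V$ be a generic $\mathbb C$-subspace of dimension $2k$. Then $W\oplus\varepsilon Hy_1$ is a hyperplane containing neither $y_1$ nor $\varepsilon^{2k-1}y_2$. Consequently:

> $U_c\cap W\ne0$ for exactly one $c\in\mathbb C^*$, and this intersection is one-dimensional.

For $(2k,k,1)$, take $r_s=2k$ and family (1), with a generic map $M_s\to V$ of image $W$. Put

$$x=\theta_i\theta_j^{(2)}\theta_s\,S_1\,\theta_j\theta_s^{(2k-1)} .$$

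For $(2,1,2)$, take $r_s=1$ and family (1), with a generic map $V\to M_s\cong\mathbb C^2$ of kernel $W$. Put

$$x=\theta_i\theta_j\theta_s\theta_j\,S_1\,\theta_j .$$

In both cases, the only further datum in Lemma 4.2 is a one-dimensional subspace of $U_c\cap W$. Hence **$\delta_M(x)=\chi(tR)=1$ for generic $M$**.

## 6. Proof of Theorem D

The diagram is the path $(k,2k,\dots,2k,k)$ for some $k\geq1$. Call its vertices $s,i_1,\dots,i_{n-2},i,j$. Keep $R\subset H$ as in §5.3, and put $m=2k$.

**The family.** Take rank $m+1$ at $i$ and $j$, and rank $m$ elsewhere. Use $\mathcal N_1$ on the edge $ij$. On each other edge use family (1), with the arrow pointing towards $i$ arbitrary.

Put $W=M_s$. Generically the arrows identify each $M_{i_b}$ with $\widetilde W$, and give a decomposition

$$M_i=He\oplus\widetilde W,\qquad He=\operatorname{im}A=\ker B .$$

Write $B|_{\widetilde W}=B_0+\varepsilon B_1$ with $R$-linear maps $B_0,B_1:W\to V$.

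Complex pencils of size $(m+1)\times m$ have an open orbit, the Kronecker normal form. Its orbit map is smooth, so a generic pencil over $R$ has the same normal form. Let $R[\lambda]_a$ denote the polynomials of degree at most $a$, with $R[\lambda]_{-1}=0$. We may thus assume

$$W=R[\lambda]_{m-1},\quad V=R[\lambda]_m,\qquad B(p)=(\lambda-\varepsilon)p,\qquad A(p)=p(\varepsilon)e .$$

The formula for $A$ holds after rescaling $e$, since $AB=0$ and $\operatorname{coker}B$ is free of rank one.

Put $y=\theta_{i_{n-2}}\cdots\theta_{i_1}\theta_s$ and

$$x=\theta_j\,S_1\,y\,(\theta_j\theta_i\,y)^{m-1}\in\mathcal J,\qquad S_1=\theta_i\theta_j\theta_i-\theta_i^{(2)}\theta_j-\theta_j\theta_i^{(2)} .$$

In a flag for any of the three terms, let $W_a$, $P_a$, $V_a$ be the members of rank $a$ at $s$, $i$, $j$. The members at the vertices $i_b$ are forced to be $\widetilde W_a$. Stability after the $a$-th factor $y$ gives $\widetilde W_a\subset P_{a+1}$ and $B(P_{a+1})\subset\widetilde V_{a+1}$. Hence

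$$W_a+\lambda W_a\subset V_{a+1}\qquad(1\le a\le m).\tag{6.1}$$

**Claim.** The pairs of flags $(W_\bullet,V_\bullet)$ satisfying (6.1) are parametrized bijectively by tuples of lines $Rq_1,\dots,Rq_m$ in $R[\lambda]_1$, through

$$V_{a+1}=q_{a+1}\cdots q_m\,R[\lambda]_a,\qquad W_a=q_{a+1}\cdots q_m\,R[\lambda]_{a-1}\qquad(0\le a\le m).$$

*Proof.* These flags satisfy (6.1), and they determine the lines $Rq_a$. For the converse we use induction on $m$, allowing any $m\ge1$. The case $m=1$ is clear.

Write $V_m=\ker\phi$ and $W_{m-1}=\ker\psi$ with surjective $R$-linear functionals. By (6.1), there are $u_0,u_1\in R$ such that

$$\phi(p)=u_0\psi(p),\qquad \phi(\lambda p)=u_1\psi(p)\qquad(p\in W).$$

Since $V=W+\lambda W$, the polynomial $q_m=u_0\lambda-u_1$ is unimodular. The functional $\phi$ kills the free module $q_mW$ of rank $m$, so $V_m=q_mW$.

For $p\in q_mR[\lambda]_{m-2}$, both $p$ and $\lambda p$ lie in $V_m$, so $\psi(p)=0$. By ranks, $W_{m-1}=q_mR[\lambda]_{m-2}$. Divide by $q_m$ and apply induction. ∎

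Each $q_a(\varepsilon)\in H$ has $\varepsilon$-order $0$ or $1$. Since $\varepsilon^{m-1}\ne0=\varepsilon^m$, we obtain two facts:

- **(a)** $A(V_2)\ne0$.
- **(b)** $A(V_1)=0$ exactly when, up to units, every $q_a$ equals $\lambda-z_a$ with $z_a\in tR$.

Scaling $e$ multiplies $A$ by a scalar and leaves the other arrows unchanged. So it acts on the three flag varieties, and we may pass to fixed points.

Let $a\ge1$. A fixed $P_{a+1}$ either equals $He\oplus\widetilde W_a$ or lies in $\widetilde W$. In the second case $B(P_{a+1})=\widetilde V_{a+1}$ by dimensions. Then $A(V_{a+1})=0$, contradicting (a). So $P_{a+1}=He\oplus\widetilde W_a$.

We now evaluate the three terms of $S_1$.

- The term $\theta_j\theta_i^{(2)}$ requires $A(V_2)=0$, which contradicts (a).
- The term $\theta_i^{(2)}\theta_j$ requires $B(P_2)\subset\widetilde V_1$. This is impossible, since $W_1+\lambda W_1=V_2$.
- The term $\theta_i\theta_j\theta_i$ requires $A(V_1)=0$ and $A(V_2)\subset P_1$. By (a), the fixed line $P_1$ is $He$. All other stability conditions then hold. By (b), these flags are parametrized by the affine space $(tR)^m$.

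Therefore $\delta_M(x)=1$ for generic $M$, and Lemma 4.1 proves Theorem D. ∎

## 7. Proof of Theorem A

The positive cases are Theorem B and Proposition 3.1.

A counterexample on a full subdiagram, with the restricted symmetrizer, is also a counterexample for the whole diagram. Indeed, for $\mathbf r$ supported on the subdiagram, the module variety, the functionals and $h(\mathbf r)$ are unchanged.

The following table lists every nonsymmetric finite or affine type other than $B_2$ [K, Chapter 4]. For each it gives a full subpath under the minimal symmetrizer.

| Types | Subpath | Counterexample |
|---|---|---|
| $G_2,\ G_2^{(1)},\ D_4^{(3)}$ | $(3,1)$ | §5.1 |
| $A_2^{(2)}$ | $(4,1)$ | §5.1 |
| $B_n,\ B_n^{(1)},\ A_{2n}^{(2)}$ for $n\ge3$; $F_4,\ F_4^{(1)},\ E_6^{(2)}$ | $(2,2,1)$ | §5.2 |
| $C_n,\ C_n^{(1)},\ A_{2n-1}^{(2)}$ for $n\ge3$ | $(2,1,1)$ | §5.3 |
| $A_4^{(2)}$ | $(4,2,1)$ | §5.3 |
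| $C_2^{(1)}$ | $(2,1,2)$ | §5.3 |
| $D_{n+1}^{(2)}$ for $n\ge2$ | $(1,2,\dots,2,1)$ | §6 |

By Lemma 4.1, the conjecture fails in each case. ∎
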